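\documentclass[a4paper,12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\newcommand{\Lnk}{\vec{L}(n,k)}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\expec}{\mathbb{E}}
\DeclareMathOperator{\Poi}{Poi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the connectivity theorem\\ for many-action games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Call a game `connected' if it has a pure Nash equilibrium and each
such equilibrium can be reached by best responses from each profile that is not
an equilibrium. Johnston, Savery, Scott and Tarbush proved that, for $n\geq3$,
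the connected fraction of the generic $n$-player $k$-action games with a pure
Nash equilibrium tends to an explicit constant $1-\zeta_n$ as $k\to\infty$. They
derived this from a Poisson limit theorem valid for $n\leq k^{1/2-\varepsilon}$.
We give a short, elementary proof of that limit theorem, with no upper bound on
$n$. The main step is an edge count in a tripartite graph, which shows that in a
three-player subgame the best responses from a few profiles spread into every
two-player subgame.
\end{abstract}

\section{Introduction}

Can players find a pure Nash equilibrium by repeatedly best-responding to one
another? In some games they cannot, and \citet*{HM06} showed that this failure
is shared by a broad class of decentralised dynamics. Typical games are better
behaved. \citet*{JSST23} proved that when there are many players, almost every
generic game with a pure equilibrium is connected. In \citet*{JSST26} the same
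authors found the limiting fraction of connected games when it is the number of
actions that grows.

Their proof for many actions builds a strongly connected set out of long cycles
in two-player subgames. It must find these cycles, link them, lead every
non-equilibrium profile into one of them, and lead one of them to the
equilibrium. Each task has its own argument, and the linking and the last two
tasks use explorations in several stages.

Here we give a proof that constructs no cycles and no strongly connected set.
We use only the fact that the set of profiles reachable from a given profile is
closed under best responses. In a typical three-player subgame, a closed set
with a small foothold in one two-player subgame has a large presence in all of
them. This property passes between overlapping subgames, so the reachable set is
present everywhere. It is then very unlikely to miss an equilibrium that can be
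reached from many profiles.

\paragraph*{Roadmap}
The rest of this section gives the definitions, the results for games and their
background. Section~\ref{sec:random} states the underlying theorem on random
directed graphs. Section~\ref{sec:overview} reduces it to four lemmas, which are
proved in Sections~\ref{sec:prelim}--\ref{sec:reach}.

\subsection{Model}

Write $[k]=\{1,\dots,k\}$. In a \emph{game} with $n$ players and $k$ actions,
each player $i\in[n]$ has a complete and transitive preference relation on the
set $[k]^n$ of \emph{profiles}. The game is \emph{generic} if player $i$ is
never indifferent between two profiles differing only in coordinate $i$. Let
$\cG(n,k)$ be the finite set of generic games.

The \emph{best-response graph} of a generic game has an arc from $x$ to $y$ when
these profiles differ in exactly one coordinate $i$, and $y$ is player $i$'s
favourite among the profiles that agree with $x$ outside that coordinate. Its
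\emph{sinks}, the vertices with no outgoing arc, are the pure Nash equilibria.
We say that $x$ \emph{reaches} $y$ if there is a directed path, possibly of
length zero, from $x$ to $y$. The game is \emph{connected} if there is a sink
and every non-sink reaches every sink.

\subsection{Results on game connectivity}

Put
\[
f(n,k)=\frac{|\{g\in\cG(n,k): g\text{ is connected}\}|}
{|\{g\in\cG(n,k): g\text{ has a pure Nash equilibrium}\}|}.
\]
Let $\eta_\mu$ be the extinction probability of a Galton--Watson process with
offspring distribution $\Poi(\mu)$, that is, the least positive solution of
$y=e^{\mu(y-1)}$. For $n\geq3$ define
\[
p_n=(\eta_{n-1})^n,\qquad \zeta_n=\frac{1-e^{-p_n}}{1-e^{-1}}.
\]
Since $\eta_{n-1}\leq\eta_2<1$, both quantities tend to $0$ as $n\to\infty$.

\begin{theorem}\label{thm:games}
As $k\to\infty$, we have $f(n,k)-(1-\zeta_n)\to0$ uniformly in $n\geq3$.
\end{theorem}

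For fixed $n$ this is Theorem~1 of \citet*{JSST26}, where $p_n$ is called
$\lambda_n$. We also recover their Theorem~2.

\begin{theorem}\label{thm:inf}
As $n\to\infty$, we have $\inf_{k\geq2}f(n,k)\to1$.
\end{theorem}

As in the original, Theorem~\ref{thm:inf} takes the case of bounded $k$ from
\citet*{JSST23}. Nothing else below uses a result from either paper.

\subsection{Implications for adaptive dynamics}

In a connected game, best-response dynamics with inertia converge almost surely
to a pure Nash equilibrium from any initial profile \citep*{Young04}. So, as
\citet*{JSST26} observe, the two theorems give lower bounds on the fraction of
games in which these dynamics succeed.

\subsection{Related work}

The Poisson limit for the total number of pure equilibria is classical; see
\citet*{RS00}. Best-response paths in random two-action games were studied by
\citet*{ACSZ21}, and best-response cycles in random two-player games by
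\citet*{KLZ26}.

The closest work is \citet*{JSST26}, and we keep two of its ideas. The first is
to classify sinks by a backward search, compare that search with a branching
process, and apply the method of moments. Lemma~\ref{lem:branch} is a version of
that comparison. The second is to explore from both ends of an arc leaving a
non-sink, as we do in Lemma~\ref{lem:start}. Our contribution is the argument
through three-player subgames, which replaces everything concerning cycles.

Showing by exploration that a reachable set cannot have intermediate size is a
method that goes back at least to \citet*{Karp90}. The random structure in
Section~\ref{sec:cubes} is a tripartite analogue of the random $1$-out complex
of \citet*{LP18}, though we need no results about that complex.

\section{The random best-response graph}\label{sec:random}

We call the elements of $[k]^n$ \emph{points}. A \emph{line}, \emph{plane} or
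\emph{cube} is a set of points obtained by fixing all but one, two or three
coordinates, respectively. The free coordinates are its \emph{directions}. Two
distinct lines \emph{cross} if they share a point. A line $\ell$ lies in $n-1$
planes, and each pair of these spans one of the $\binom{n-1}{2}$ cubes
containing $\ell$. In each of these planes, $\ell$ is crossed by $k$ parallel
lines, one at each of its points.

Let each line $\ell$ independently choose a uniformly random \emph{winner}
$w(\ell)\in\ell$, and draw an arc to $w(\ell)$ from every other point of $\ell$.
Call the resulting directed graph $\Lnk$. It has the law of the best-response
graph of a uniformly random game in $\cG(n,k)$. Indeed, permuting the points of
one line in the preferences of the corresponding player is a bijection of
$\cG(n,k)$ that affects no other line's winner. A point is a sink exactly when
it wins all its $n$ lines.

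\begin{theorem}\label{thm:main}
Let $X$ be the number of sinks of $\Lnk$ that are reached from every non-sink,
and let $Y$ be the number of other sinks. As $k\to\infty$, the total variation
distance between the law of $(X,Y)$ and $\Poi(1-p_n)\otimes\Poi(p_n)$ tends to
$0$, uniformly in $n\geq3$.
\end{theorem}

This contains Theorem~4 of \citet*{JSST26}, which assumes
$n\leq k^{1/2-\varepsilon}$. The results for games follow at once.

\begin{proof}[Proof of Theorems~\ref{thm:games} and~\ref{thm:inf}]
Uniformly in $n\geq3$,
\[
f(n,k)=\frac{\Prob(X\geq1,\ Y=0)}{\Prob(X+Y\geq1)}
=\frac{e^{-p_n}-e^{-1}}{1-e^{-1}}+o(1)=1-\zeta_n+o(1),
\]
which is Theorem~\ref{thm:games}. Given $\varepsilon>0$, there is therefore a
$k_0$ such that $f(n,k)\geq1-\zeta_n-\varepsilon$ for all $k\geq k_0$ and
$n\geq3$. By \citet*[Theorem~1]{JSST23}, there are $c,\delta>0$ such that
$f(n,k)\geq1-e^{-cn}$ whenever $2\leq k\leq\delta\sqrt{n/\log n}$. For large $n$
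this covers every $k<k_0$. As $\zeta_n\to0$, Theorem~\ref{thm:inf} follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:overview}

From now on $n\geq3$ and $k$ is large. Limits are taken as $k\to\infty$, and
estimates, including those made `with high probability', are uniform in $n$
unless $n$ is said to be fixed. Set
\[
M=\lceil k^{0.3}\rceil,\qquad r=200.
\]
No constant or exponent has been optimised.

We first classify the sinks. The \emph{backward search} from a set of sinks
keeps a list $\ell_1,\ell_2,\dots$ of lines, initially the lines through those
sinks. Step $t$ appends, in some fixed order, all unlisted lines whose winners
lie on $\ell_t$. The search ends if there is no $\ell_t$. Every point of a
listed line reaches one of the given sinks. By induction on path length, the
final list consists of all lines whose winners reach one of these sinks, and
these lines cover all points that do so.

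\begin{definition}
A sink $z$ is \emph{small} if the backward search from $z$ lists at most $2M$
lines in total. For $3\leq d\leq n$, it is \emph{$d$-large} if the backward
search from $z$, run inside the copy of $[k]^d$ through $z$ with directions
$1,\dots,d$, performs $2M$ steps and has by then listed at least $3M$ lines.
\end{definition}

A small sink is reached from at most $2Mk$ points, whereas there are at least
$k^n-k^{n-1}$ non-sinks. So small sinks are counted by $Y$. The parameter $d$
serves only to handle unbounded $n$; for fixed $n$ we take $d=n$.

\begin{lemma}\label{lem:branch}
Fix $n\geq3$ and $c\geq j\geq1$. Let $z_1,\dots,z_c$ be points, no two on a
common line, and condition on their being sinks. Then $z_1,\dots,z_j$ are all
small with probability $p_n^j+o(1)$, uniformly in the choice of points. If
$c=1$, then $z_1$ is $n$-large with probability $1-p_n+o(1)$.
\end{lemma}

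Next we look forwards. A set $A$ of lines is \emph{closed} if, for each
$\ell\in A$, it contains all lines through $w(\ell)$. The \emph{closure} of a
set of lines is the smallest closed set containing it. Let $A(x)$ be the closure
of the set of lines through the point $x$. Note that $x$ reaches the winner of
every line in $A(x)$.

\begin{definition}
Let $A$ be a set of lines. A plane is \emph{seeded} (for $A$) if it contains $r$
parallel lines of $A$. It is \emph{rich} if it contains at least $k^{0.8}$ lines
of $A$ in each of its two directions. A cube is \emph{rich} if all its planes
are. The set $A$ is \emph{well spread} if, for every line $\ell$ of $[k]^n$, at
least half of the planes containing $\ell$ are rich.
\end{definition}

\begin{definition}
A cube $C$ is \emph{good} if, for every set of $r$ parallel lines in a plane of
$C$, the closure of that set within $C$ makes $C$ rich. Otherwise it is
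\emph{bad}.
\end{definition}

Whether $C$ is good depends only on the winners of the lines inside it. Also,
\begin{equation}\label{eq:rule}
\text{for any closed set of lines, a good cube with a seeded plane is rich.}
\end{equation}
The next lemma is the heart of the proof.

\begin{lemma}\label{lem:cube}
A given cube is bad with probability at most $k^{-60}$.
\end{lemma}

Rich planes are seeded, so \eqref{eq:rule} carries richness from one cube to any
good cube sharing a plane with it. This leads to the following.

\begin{lemma}\label{lem:spread}
With high probability, $A(x)$ is well spread for every non-sink $x$.
\end{lemma}

If $A(x)$ is well spread, then many of its lines cross the lines listed by a
backward search, and each crossing is a chance for $x$ to reach the sink.

\begin{lemma}\label{lem:reach}
Fix $d\geq3$ and let $n\geq d$. With high probability, every $d$-large sink is
reached from every non-sink.
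\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By passing to subsequences, we may assume that $n$ is either fixed or tends to
infinity with $k$. Two sinks never share a line. For fixed $c$, there are
$(1-o(1))k^{nc}$ ordered $c$-tuples of points with no two on a common line, and
each consists of sinks with probability $k^{-nc}$.

Suppose that $n$ is fixed. Let $Y'$ count the small sinks and $X'$ the other
sinks. By Lemma~\ref{lem:branch}, the expected number of sinks that are neither
small nor $n$-large is $o(1)$. Lemma~\ref{lem:reach} therefore gives
$(X,Y)=(X',Y')$ with high probability. Write $(x)_a$ for the falling factorial.
The count of tuples above, Lemma~\ref{lem:branch} and inclusion--exclusion give
\[
\expec\bigl[(X')_a(Y')_b\bigr]\to\sum_{i=0}^a(-1)^i\binom ai p_n^{b+i}
=(1-p_n)^ap_n^b
\]
for all $a,b\geq0$. The method of moments (Section~\ref{sec:prelim}) completes
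this case.

Suppose that $n\to\infty$. All factorial moments of $X+Y$ tend to $1$, so $X+Y$
converges to $\Poi(1)$. Fix $d\geq3$. Lemma~\ref{lem:branch}, applied in
dimension $d$, shows that the expected number of sinks that are not $d$-large is
$p_d+o(1)$. Hence $\Prob(Y\geq1)\leq p_d+o(1)$ by Lemma~\ref{lem:reach}. As $d$
is arbitrary, $Y=0$ with high probability. Since $p_n\to0$, this is the required
limit.
\end{proof}

\section{Probabilistic preliminaries}\label{sec:prelim}

We use three standard facts.
\begin{itemize}
\item \emph{Method of moments} \citep*[Theorem~1.23]{Bol01}. If non-negative
integer variables $X_k,Y_k$ satisfy
$\expec[(X_k)_a(Y_k)_b]\to\lambda^a\mu^b$ for all $a,b\geq0$, then $(X_k,Y_k)$
converges to $\Poi(\lambda)\otimes\Poi(\mu)$ in distribution, and hence in total
variation.
\item \emph{Poisson approximation} \citep*{LeCam60}. A sum of independent
Bernoulli variables with means $q_i$ is within total variation distance
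$\sum q_i^2+|\mu-\sum q_i|$ of $\Poi(\mu)$.
\item \emph{Extinction.} If $\xi_1,\xi_2,\dots$ are independent $\Poi(\mu)$
variables and $s$ is a positive integer, then the walk
$s+\sum_{i\leq t}(\xi_i-1)$ hits $0$ with probability $\eta_\mu^s$. This is the
usual encoding of a Galton--Watson process with $s$ ancestors.
\end{itemize}

Closures will be exposed by a \emph{forward search}. Initially the given lines
are \emph{found}. Each step \emph{processes} one found line not processed
before, chosen by a fixed rule: it reveals the winner of that line and declares
all lines through the winner found. The search processes each line of the
closure exactly once, and each winner is uniform on its line given the earlier
steps. We shall mark some of the steps and apply the following bounds.

\begin{lemma}\label{lem:marks}
In a process with a bounded number of steps, let $q_t$ be the conditional
probability, given the past, that step $t$ is marked.
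\begin{enumerate}
\item[(a)] If always $q_t\leq q\leq1$, then the probability that at least $b$ of
the first $m$ steps are marked is at most $2^mq^b$.
\item[(b)] The probability that no step is marked and $\sum_tq_t\geq\mu$ is at
most $e^{-\mu}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take a union bound over sets of $\lceil b\rceil$ steps. For (b), the
process that equals $e^{q_1+\dots+q_t}$ until a step is marked, and $0$ from
then on, is a supermartingale, because $(1-q)e^q\leq1$. Apply Markov's
inequality to its final value.
\end{proof}

\section{Almost every sink is small or large}\label{sec:sinks}

Condition on some given points being sinks, and on the first $t$ steps of a
backward search from some of them. All that is known about an unlisted line
avoiding the given points is that its winner is not on
$\ell_1\cup\dots\cup\ell_t$. Thus
\begin{equation}\label{eq:law}
\parbox{0.82\textwidth}{the winners of these lines are independent, and each is
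uniform on the points of its line outside $\ell_1\cup\dots\cup\ell_t$.}
\end{equation}
At most $t$ points are excluded from each such line.

\begin{proof}[Proof of Lemma~\ref{lem:branch}]
Run the backward search from $z_1,\dots,z_j$, which starts with $jn$ lines.
Consider a step $t\leq2jM$ before which at most $3jnM$ lines have been listed.
The lines that it might append are the unlisted lines that avoid
$z_1,\dots,z_c$ and cross $\ell_t$ outside $\ell_1\cup\dots\cup\ell_{t-1}$.
There are $(n-1)k-O(M)$ of them. By \eqref{eq:law} they are appended
independently, each with probability $1/(k-O(M))$. So the number appended is
within total variation distance $O(M/k)$ of $\Poi(n-1)$.

We can therefore couple the search with independent $\Poi(n-1)$ variables
$\xi_1,\xi_2,\dots$ so that step $t$ appends exactly $\xi_t$ lines, for each
step $t\leq2jM$ that takes place. By the law of large numbers, the coupling
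fails with probability at most
\[
O(M^2/k)+\Prob(jn+\xi_1+\dots+\xi_{2jM}>3jnM)=o(1).
\]
When it succeeds and $t\leq2jM$, the final list has at most $t$ lines if and
only if the walk $jn+\sum_i(\xi_i-1)$ hits $0$ by time $t$. For both $t=2M$ and
$t=2jM$, this has probability $\eta_{n-1}^{jn}+o(1)=p_n^j+o(1)$. The event that
$z_1,\dots,z_j$ are all small lies between these two events, which proves the
first assertion.

Now let $c=1$. With probability $1-p_n+o(1)$ the walk stays positive up to time
$2M$. With high probability $\xi_1+\dots+\xi_{2M}\geq3M$, as $n-1\geq2$. These
two events, together with the coupling, make $z_1$ an $n$-large sink. Since a
small sink is not $n$-large, the second assertion follows.
\end{proof}

\section{Almost every cube is good}\label{sec:cubes}

It helps to draw a cube differently. Take its $3k$ planes as \emph{vertices},
divided into three \emph{parts} of $k$ parallel planes. Two planes from
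different parts meet in a line, so the lines of the cube are the \emph{edges} of
the complete tripartite graph $K_{k,k,k}$, and its points are the triangles.
Choosing the winner of an edge $uv$ amounts to choosing a uniformly random
\emph{apex} $a$ in the third part. When the forward search processes $uv$, it
adds the edges $ua$ and $va$ to the current graph of found edges.

\begin{proof}[Proof of Lemma~\ref{lem:cube}]
A set of $r$ parallel lines in a plane is a star with $r$ leaves, all in one
part. There are at most $6k^{r+1}$ such stars. Fix one, let $G$ be its closure,
and expose $G$ by a forward search. We show that, with failure probability
$O(k^{-1.35r})$, every vertex has at least $k^{0.8}$ neighbours in $G$ in each
of the other two parts. This says that the cube is rich, so the cube is bad with
probability $O(k^{1-0.35r})=O(k^{-69})$.

The first two claims show that $G$ has many edges. In both, the reason is that a
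typical step adds more edges than the search can afford if it is to stop.

\begin{claim}\label{cl:small}
$\Prob(e(G)\leq k^{0.1})=O(k^{-1.35r})$.
\end{claim}

\begin{proof}
Each leaf of the star has a neighbour in the third part, so $e(G)\geq2r$. Mark a
step if the current graph has at most $k^{0.1}$ edges and the apex is incident
with one of them. This has conditional probability at most $k^{-0.9}$. Suppose
that $e(G)=m\leq k^{0.1}$ and that $b$ of the $m$ steps are marked. Each
unmarked step adds two new edges, so $m\geq r+2(m-b)$, that is, $b\geq(m+r)/2$.
By Lemma~\ref{lem:marks}(a), $\Prob(e(G)=m)\leq2^mk^{-0.45(m+r)}$. Sum over
$m\geq2r$.
\end{proof}

\begin{claim}\label{cl:medium}
If $k^{0.1}<m\leq k^{1.9}$, then $\Prob(e(G)=m)\leq2^{-m}$.
\end{claim}

\begin{proof}
Put $D=k^{0.99}$. If $e(G)=m$, then at most $2m/D$ vertices have degree greater
than $D$ in $G$. There are at most $(3k+1)^{2m/D}\leq2^m$ sets of at most $2m/D$
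vertices; fix one of them, $H$. Mark a step if the apex lies in $H$, or is
already adjacent to an end of the processed edge whose current degree is at most
$D$. This has conditional probability at most $(|H|+2D)/k\leq3k^{-0.01}$.

Suppose that $e(G)=m$, that $H$ is the set of vertices of degree greater than
$D$ in $G$, and that $b$ steps are marked. Let $m_j$ be the number of edges of
$G$ with exactly $j$ ends outside $H$. An unmarked step that processes such an
edge adds $j$ new edges with both ends outside $H$. Hence
\[
m_2\geq m_1+2m_2-2b,\qquad\text{and so}\qquad 2b\geq m_1+m_2=m-m_0.
\]
But $m_0\leq|H|^2\leq4m^2/D^2\leq m/2$, so $b\geq m/4$. By
Lemma~\ref{lem:marks}(a) and a union bound over $H$,
\[
\Prob(e(G)=m)\leq2^m\cdot2^m(3k^{-0.01})^{m/4}\leq2^{-m}.\qedhere
\]
\end{proof}

Once $G$ has many edges, their apexes land everywhere.

\begin{claim}\label{cl:degree}
Let $U,V,W$ be the parts in any order, let $h\in W$ and let $s\in[k]$. The
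probability that $G$ has at least $3sk\log k$ edges between $U$ and $V$, while
$h$ has at most $s$ neighbours in $U$, is at most $k^{-s}$.
\end{claim}

\begin{proof}
On this event, some set $S\subseteq U$ of size $s$ contains all the neighbours
of $h$ in $U$. Then $G$ has at least $2sk\log k$ edges between $U\setminus S$
and $V$, and none of them has apex $h$. Each such edge, when processed, has apex
$h$ with probability $1/k$. For a given $S$, Lemma~\ref{lem:marks}(b) bounds the
probability of this by $k^{-2s}$, and there are at most $k^s$ choices of $S$.
\end{proof}

Outside an event of probability $O(k^{-1.35r})$, we have $e(G)>k^{1.9}$ and none
of the events in Claim~\ref{cl:degree} occurs with $s=\lceil k^{0.85}\rceil$ or
$s=\lceil k^{0.8}\rceil$. Some two parts then have at least $k^{1.9}/3$ edges
between them. By the first choice of $s$, each vertex of the third part has at
least $k^{0.85}$ neighbours in each of these two. So every two parts have at
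least $k^{1.85}$ edges between them, and the second choice of $s$ gives the
required degrees.
\end{proof}

For fixed $n\leq60$, a union bound would now show that all cubes are good. The
following substitute holds for every $n$.

\begin{lemma}\label{lem:fewbad}
With high probability, every line lies in at most $\frac16\binom{n-1}{2}$ bad
cubes.
\end{lemma}

\begin{proof}
Fix a line $\ell$ and condition on its winner. By symmetry, this does not change
the probability that a cube containing $\ell$ is bad. Label the planes
containing $\ell$ by the residues modulo $n-1$, and sort the cubes containing
$\ell$ into $n-1$ classes by the sum of their two labels. A class has at most
$n$ cubes. Any two of them meet only in $\ell$, so they are bad independently.

If $\ell$ violates the conclusion, then some class contains more than
$(n-2)/12\geq n/36$ bad cubes. By Lemma~\ref{lem:cube}, this has probability at
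most $n2^nk^{-60n/36}$. Summing over the $nk^{n-1}$ lines gives at most
$(8k^{-2/3})^n=o(1)$.
\end{proof}

\section{Every non-sink has a well spread closure}\label{sec:spread}

We find seeded planes around one line, and then move from line to line.

\begin{lemma}\label{lem:start}
With high probability, for every non-sink $x$ there is a line $\ell$ such that
at least half of the planes containing $\ell$ are seeded for $A(x)$.
\end{lemma}

\begin{proof}
Fix distinct points $x,y$ on a common line, and condition on $y$ winning that
line. Expose $A(x)$ by a forward search that processes this line first. The
other $2n-2$ lines through $x$ or $y$ are then found but unprocessed. Halt if
the line about to be processed lies in at most one plane that is not seeded for
the lines found so far. Such a line is as required, since $n-2\geq(n-1)/2$.

At every step before halting, the processed line lies in two unseeded planes. In
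each of them, fewer than $r$ of the $k$ lines crossing it have been found. So
with probability at least $1-q$, where $q=2r/k$, the step finds two new lines
and the number of unprocessed lines rises. Otherwise that number falls by at
most one. By the gambler's ruin bound, it reaches $0$ before we halt with
probability at most $(q/(1-q))^{2n-2}\leq(3r/k)^{2n-2}$.

Every non-sink $x$ has an arc to some $y$. There are fewer than $nk^{n+1}$ pairs
$(x,y)$, and each is an arc with probability $1/k$. The lemma therefore fails
with probability at most
\[
nk^n(3r/k)^{2n-2}=nk(9r^2/k)^{n-1}=O(1/k).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:spread}]
Assume the conclusions of Lemmas~\ref{lem:fewbad} and~\ref{lem:start}, and fix a
non-sink $x$. The words `seeded' and `rich' will refer to $A(x)$. Suppose that
at least half of the planes containing $\ell$ are seeded, and that $\ell'$
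crosses $\ell$. We show that at least half of the planes containing $\ell'$ are
rich. This suffices, because rich planes are seeded, and every line is joined to
the line from Lemma~\ref{lem:start} by a non-empty sequence of crossings.

Let $u$ be the number of unseeded planes containing $\ell$. By \eqref{eq:rule},
a cube spanned by a seeded plane and an unseeded plane is bad. Hence
\[
u\cdot\frac{n-1}{2}\leq u(n-1-u)\leq\frac16\binom{n-1}{2},
\]
so $u\leq(n-1)/6$. A uniformly random cube $C$ containing $\ell$ therefore has a
seeded plane with probability at least $5/6$.

Apply to the three directions of $C$ the transposition that exchanges the
directions of $\ell$ and $\ell'$, and let $C'$ be the cube through the point
$\ell\cap\ell'$ with the resulting directions. Then $C'$ is uniform among the
cubes containing $\ell'$. At most one direction has changed, so $C$ and $C'$
share a plane. With probability at least $1-3\cdot\frac16=\frac12$, both cubes
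are good and $C$ has a seeded plane. In that case \eqref{eq:rule} shows first
that $C$ is rich, and then that $C'$ is rich. Finally, choosing at random one of
the two planes of $C'$ that contain $\ell'$ gives a uniformly random plane
containing $\ell'$, and this plane is rich with probability at least $1/2$.
\end{proof}

\section{Every large sink is reached from every non-sink}\label{sec:reach}

\begin{proof}[Proof of Lemma~\ref{lem:reach}]
Fix points $x$ and $z$. Condition on $z$ being a sink, and on any outcome of the
first $2M$ steps of the backward search that makes $z$ a $d$-large sink. Let $T$
be the set of points that lie on one of the $M$ lines
$\ell_{2M+1},\dots,\ell_{3M}$ and on no other line among
$\ell_1,\dots,\ell_{3M}$. Every point of $T$ reaches $z$, and each of these $M$
lines has fewer than $3M$ points outside $T$.

Under this conditioning the winners are still independent. If a line $\ell$ is
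unlisted and avoids $z$, then its winner lies in $T$ with probability at least
$|\ell\cap T|/k$. This follows from \eqref{eq:law} for lines in the copy of
$[k]^d$ that was searched, and the remaining lines have not been examined.

Now expose $A(x)$ by a forward search. Mark a step if the processed line $\ell$
is listed, contains $z$, or has its winner in $T$. The step is marked with
conditional probability at least $|\ell\cap T|/k$, and if any step is marked
then $x$ reaches $z$.

Suppose that $A(x)$ is well spread. Each of $\ell_{2M+1},\dots,\ell_{3M}$ lies
in at least $(n-1)/2$ rich planes. In each such plane, at least $k^{0.8}-3M$
lines of $A(x)$ cross it at a point of $T$. Therefore
\[
\sum_{\ell\in A(x)}\frac{|\ell\cap T|}{k}
\geq M\cdot\frac{n-1}{2}\cdot\frac{k^{0.8}-3M}{k}\geq\frac{nk^{0.1}}{4}.
\]
By Lemma~\ref{lem:marks}(b), the conditional probability that $A(x)$ is well
spread but $x$ does not reach $z$ is at most $\exp(-nk^{0.1}/4)$.

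Averaging over the conditioning and summing over the $k^{2n}$ pairs $(x,z)$
gives at most $(k^2e^{-k^{0.1}/4})^n=o(1)$. So with high probability every point
$x$ with $A(x)$ well spread reaches every $d$-large sink. By
Lemma~\ref{lem:spread}, with high probability these points include all the
non-sinks.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Amiet et~al.(2021)Amiet, Collevecchio, Scarsini, and Zhong]{ACSZ21}
B.~Amiet, A.~Collevecchio, M.~Scarsini and Z.~Zhong (2021).
Pure Nash equilibria and best-response dynamics in random games.
\emph{Mathematics of Operations Research} 46, 1552--1572.

\bibitem[Bollob\'as(2001)]{Bol01}
B.~Bollob\'as (2001). \emph{Random Graphs}, second edition.
Cambridge University Press.

\bibitem[Hart and Mas-Colell(2006)]{HM06}
S.~Hart and A.~Mas-Colell (2006).
Stochastic uncoupled dynamics and Nash equilibrium.
\emph{Games and Economic Behavior} 57, 286--303.

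\bibitem[Johnston et~al.(2023)Johnston, Savery, Scott, and Tarbush]{JSST23}
T.~Johnston, M.~Savery, A.~Scott and B.~Tarbush (2023).
Game connectivity and adaptive dynamics. arXiv:2309.10609.

\bibitem[Johnston et~al.(2026)Johnston, Savery, Scott, and Tarbush]{JSST26}
T.~Johnston, M.~Savery, A.~Scott and B.~Tarbush (2026).
Game connectivity and adaptive dynamics in many-action games. arXiv:2601.05965.

\bibitem[Karelas et~al.(2026)Karelas, Lugosi, and Zhang]{KLZ26}
G.~N.~Karelas, G.~Lugosi and R.-R.~Zhang (2026).
Cycle structure of best-response dynamics in random bimatrix games.
arXiv:2610.29153.

\bibitem[Karp(1990)]{Karp90}
R.~M.~Karp (1990). The transitive closure of a random digraph.
\emph{Random Structures \& Algorithms} 1, 73--93.

\bibitem[Le~Cam(1960)]{LeCam60}
L.~Le~Cam (1960).
An approximation theorem for the Poisson binomial distribution.
\emph{Pacific Journal of Mathematics} 10, 1181--1197.

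\bibitem[Linial and Peled(2018)]{LP18}
N.~Linial and Y.~Peled (2018).
Enumeration and randomized constructions of hypertrees. arXiv:1801.02423.

\bibitem[Rinott and Scarsini(2000)]{RS00}
Y.~Rinott and M.~Scarsini (2000).
On the number of pure strategy Nash equilibria in random games.
\emph{Games and Economic Behavior} 33, 274--293.

\bibitem[Young(2004)]{Young04}
H.~P.~Young (2004). \emph{Strategic Learning and its Limits}.
Oxford University Press.

\end{thebibliography}

\end{document}
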